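\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{remark}[theorem]{REMARK}
\newcommand{\ere}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\mo}{\mathbf p}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\bull}{\hfill $\Box$}

\begin{document}
\parskip 6pt

\title{The Electric Aharonov-Bohm Effect:\\ A Short Proof of the High-Velocity Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\bigskip
\noindent Aharonov and Bohm [Phys. Rev. {\bf 115} (1959) 485-491] predicted that an electron that crosses a metallic tube while the potential of the tube is switched on and off comes out with a shifted phase, although it has met no electric field. Weder [J. Math. Phys. {\bf 52} (2011) 052109] proved that their Ansatz approaches the exact solution to the Schr\"odinger equation as the velocity grows, uniformly in time and at an explicit rate. We give a short elementary proof of his theorem, with the same hypotheses and the same rates. We multiply the Ansatz by a cutoff that travels with the electron and whose radius grows linearly in time. The errors that this produces are controlled by a single identity, which follows from the product rule. No localization in momentum and no stationary-phase estimate is needed. The same identity gives the existence of the wave operators.

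\section{Introduction}

A classical charge does not notice an electric potential that is constant in space along its path. A quantum charge does: its wave function acquires a phase, the time integral of the potential. Aharonov and Bohm \cite{ab} suggested detecting this phase by sending one half of a coherent beam through a metallic tube, whose potential is different from zero only while the electron is deep inside, and then recombining the two halves. Their argument treats the wave packet as if it stayed away from the wall and from the field at the ends of the tube. As wave packets spread instantly, this is an approximation, and its error has to be estimated.

The estimate is due to Weder \cite{we}. He considers the equation
\begin{equation}\label{schr}
i\partial_t\psi=\big(H_0+v\,Q(vt,x)+V_0(t,x)\big)\psi,\qquad H_0:=-\frac{1}{2m}\Delta,
\end{equation}
outside a tube $K\subset\ere^n$, $n\ge2$, with Dirichlet boundary condition. Here $m$ is the mass divided by $\hbar$, $\bv$ is the velocity of the electron and $v:=|\bv|$. The pulse $vQ(vt,x)$ equals $vQ_0(vt)$ near the center of the tube. The background potential $V_0$ may be singular and may grow in time, and it decays in space with an exponent $\rho>0$. For wave packets $\varphi_\bv:=e^{im\bv\cdot x}\varphi$ that classically clear the tube, the main theorem of \cite{we} says that the solution $\psi_\bv$ with incoming state $\varphi_\bv$ satisfies
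\[
\sup_{t\in\ere}\Big\|\psi_\bv(t)-e^{-iv\int_{-\infty}^tQ_0(vs)\,ds}\,e^{-itH_0}\varphi_\bv\Big\|\le C\,\|\varphi\|_{\cH_2}\,\cE(v),
\]
where
\begin{equation}\label{err}
\cE(v):=\begin{cases}v^{-\rho},&0<\rho<1,\\ v^{-1}\max(1,|\ln v|),&\rho=1,\\ v^{-1},&\rho>1.\end{cases}
\end{equation}
The maximum in (\ref{err}) only corrects the formula of \cite{we} near $v=1$; see Remark \ref{rem}.

The proof in \cite{we}, the only one that we know of, follows the method of Enss and Weder \cite{ew}, as does the analysis of the magnetic effect in \cite{w1,bw,bw3}. The state is truncated in momentum and is kept away from $K$ by a fixed cutoff $\chi$. A rapid-decay propagation estimate, taken from \cite{w1}, is then applied in turn to $V_0$, to the derivatives of $\chi$, to the pulse and to $1-\chi$. The delicate term is $\bv\cdot\nabla\chi$, which is of size $v$. To obtain the rate $1/v$ for it, one interpolates between two bounds and then differentiates an auxiliary integral with respect to the velocity.

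In this paper we use instead the cutoff
\[
\zeta\Big(\frac{x-\bv t}{\ell(t)}\Big),\qquad \ell(t)=1+\delta v|t|,
\]
with $\zeta\in C_0^\infty(\ere^n)$ and $\delta$ small. Since it moves with the electron, the term $\bv\cdot\nabla\chi$ does not arise. Its support never meets the tube or the field of the pulse, so these cause no error. The support also recedes from the origin, so the hypothesis on $V_0$ applies as it stands. Finally, because $\ell$ is linear on each half-line, the error made by the cutoff itself is $O(\ell^{-2})$, and $\int\ell^{-2}dt=2/(\delta v)$. This proves the theorem without any of the lemmas of \cite{we} or \cite{w1}. It also shows that one derivative of $\varphi$ is enough when $V_0=0$.

The tools are classical. Integrating the error of an approximate solution is Cook's method \cite{co}. Dilating cutoffs, and the fact that the Heisenberg derivative of a function of $x/t$ contains the conserved quantity $x-t\mo/m$, are standard in time-dependent scattering theory; see \cite{dg,hs}, and \cite{ik} for an example of Cook's method with a dilating cutoff. Our contribution is the observation that such a cutoff, centered on the classical trajectory and opened at a speed proportional to $v$, gives the full high-velocity estimate.

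Section 2 describes the model, proves the identity and constructs the wave operators. Section 3 contains the main result, Theorem \ref{main}, and its consequences for the wave and scattering operators.

Our notation is as follows. $B_r$ is the open ball of radius $r$ about the origin, $\mo:=-i\nabla$, and $F(|x|\ge r)$ is multiplication by the characteristic function of $\{|x|\ge r\}$. We write $\|\cdot\|$ for the norm of $L^2(\ere^n)$ and for the corresponding operator norm, and $\cH_s$ for the Sobolev space of order $s$ on $\ere^n$. Functions on $\Lambda:=\ere^n\setminus K$ are extended by zero, and $J$ is the orthogonal projection of $L^2(\ere^n)$ onto $L^2(\Lambda)$. A {\it cutoff} is a smooth function on $\ere^n$ that is constant outside some ball. For a function $\eta$ and $\ell>0$ we put $\eta_\ell(x):=\eta(x/\ell)$.

Among related rigorous results we mention Eskin's proof \cite{es} of the Aharonov-Bohm effects without scattering theory. He treats the magnetic effect by geometric optics on a short time interval, with amplitudes cut off near a ray, and the electric effect in domains with moving boundary. These are different statements from the one proved here.

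\section{Preliminary Results}

Subsections 2.1 to 2.3 recall the setting of \cite{we}.

\subsection{The Tube $K$}

Given bounded open sets $D_1\subset D_2\subset\ere^{n-1}$ and $L>0$, the tube and its hole are
\[
K:=(\overline{D_2}\setminus D_1)\times[-L/2,L/2],\qquad K_0:=D_1\times[-L/2,L/2].
\]
For $\bv\ne0$, let $\Lambda_\bv$ be the set of those $x$ for which the line $x+\ere\bv$ does not meet $K$.

\subsection{The Electric Potential}

The potential is $V(t,x):=vQ(vt,x)+V_0(t,x)$, with $Q$ and $V_0$ real. The function $Q(z,x)$ vanishes for $x\notin K_0$ and is continuously differentiable in $z$, with $Q$ and $\partial_zQ$ bounded. There are $L_1>L_0>0$ with $B_{L_1}\subset K_0$, and $Q_0\in C^1(\ere)$, such that
\begin{equation}\label{Q}
Q(z,x)=Q_0(z)\ \text{ if } x\in B_{L_1},\qquad Q(z,x)=Q_0(z)=0\ \text{ if } |z|\ge L_0.
\end{equation}
Each $V_0(t,\cdot)$ is $\Delta$-bounded with relative bound zero, $t\mapsto V_0(t,\cdot)(-\Delta+1)^{-1}$ is continuously differentiable in norm, and
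\begin{equation}\label{decay}
\big\|V_0(t,\cdot)(-\Delta+1)^{-1}F(|x|\ge r)\big\|\le C(1+|t|)^\mu(1+r)^{-\rho},\qquad r\ge0,
\end{equation}
with $\rho>0$, $\mu\in\ere$ and $\rho-\mu>1$. If $h\in\cH_2$ vanishes on $B_r$, so does $(-\Delta+1)h$. Hence (\ref{decay}) gives
\begin{equation}\label{V0}
\|V_0(t,\cdot)h\|\le C(1+|t|)^\mu(1+r)^{-\rho}\|h\|_{\cH_2}\qquad\text{if $h=0$ on $B_r$}.
\end{equation}

\subsection{The Unitary Propagator}

As in \cite{we}, $U(t,s)$ is the propagator of (\ref{schr}) in $L^2(\Lambda)$ with Dirichlet boundary condition; see \cite[Section X.12]{rs2} for the general theory. We use only its defining properties. It is unitary and strongly continuous, $U(t,s)U(s,r)=U(t,r)$, and
\[
\partial_sU(t,s)h=iU(t,s)\big(H_0+V(s,\cdot)\big)h
\]
for every $h\in\cH_2$ that vanishes near $K$, as such an $h$ is in the domain of the Dirichlet Laplacian.

Let $w$ be a continuous, piecewise $C^1$ function of time with values in $\cH_2$, such that each $w(\tau)$ vanishes near $K$. Integrating the derivative of $U(t,\tau)w(\tau)$ we obtain Cook's inequality,
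\begin{equation}\label{cook}
\|U(t,s)w(s)-w(t)\|\le\Big|\int_s^t\big\|(i\partial_\tau-H_0-V)w(\tau)\big\|\,d\tau\Big|.
\end{equation}

\subsection{Propagation Estimates}

The proof rests on the following identity.

\begin{lemma}\label{ident}
Let $\eta$ be a cutoff, $f\in C_0^\infty(\ere^n)$ and $\ell=a+bt$ with $a,b\in\ere$. At all times at which $\ell>0$,
\begin{equation}\label{id}
(i\partial_t-H_0)\,\eta_\ell\,e^{-itH_0}f=\frac1{\ell^2}\Big[\,i(\nabla\eta)_\ell\cdot e^{-itH_0}\Big(\frac am\,\mo-bx\Big)f+\frac1{2m}(\Delta\eta)_\ell\,e^{-itH_0}f\Big].
\end{equation}
\end{lemma}

\noindent{\it Proof:} By the product rule the left-hand side equals
\[
\frac1{\ell^2}\Big[\,i(\nabla\eta)_\ell\cdot\Big(\frac\ell m\,\mo-bx\Big)+\frac1{2m}(\Delta\eta)_\ell\Big]e^{-itH_0}f .
\]
Now use $x\,e^{-itH_0}=e^{-itH_0}(x+t\mo/m)$, which is clear in Fourier space, and $\ell-bt=a$. \bull

\begin{lemma}\label{leak}
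Let $\eta$ be a cutoff that vanishes on $B_R$. There is a constant $C$ such that
\[
\|\eta_\ell\,e^{-itH_0}f\|\le C\,\frac{|t|}{\ell}\,\|f\|_{\cH_1}\qquad\text{for all } f\in C_0^\infty(B_R),\ \ell\ge1,\ t\in\ere .
\]
\end{lemma}

\noindent{\it Proof:} Keep $\ell$ fixed. The function $s\mapsto e^{isH_0}\eta_\ell\,e^{-isH_0}f$ vanishes at $s=0$. By (\ref{id}) with $a=\ell$ and $b=0$, its derivative has norm at most $C(\ell^{-1}\|\mo f\|+\ell^{-2}\|f\|)$. \bull

We also note that, by the product rule, every cutoff $\eta$ satisfies
\begin{equation}\label{H2}
\|\eta_\ell\,e^{-itH_0}f\|_{\cH_2}\le C\|f\|_{\cH_2},\qquad \ell\ge1,\ t\in\ere .
\end{equation}

\subsection{The Wave and Scattering Operators}

The wave operators and the scattering operator are
\[
W_\pm:=\operatorname*{s-lim}_{t\to\pm\infty}U(0,t)\,J\,e^{-itH_0},\qquad S:=W_+^*W_- .
\]

\begin{lemma}\label{wave}
The operators $W_\pm$ exist and are isometries from $L^2(\ere^n)$ into $L^2(\Lambda)$.
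\end{lemma}

\noindent{\it Proof:} By density it suffices to consider $f\in C_0^\infty(\ere^n)$. Take a cutoff $0\le\eta\le1$ with $\eta=0$ on $B_1$ and $\eta=1$ outside $B_2$. For $\varepsilon>0$ put $w(t):=\eta_{\varepsilon|t|}\,e^{-itH_0}f$. When $|t|$ is large, $w(t)$ vanishes near $K$ and $Q(vt,\cdot)=0$. Then (\ref{id}) with $a=0$, $b=\pm\varepsilon$, together with (\ref{V0}) and (\ref{H2}), gives
\[
\|(i\partial_t-H_0-V)w(t)\|\le C_{\varepsilon,f}\,\big(t^{-2}+|t|^{\mu-\rho}\big).
\]
This is integrable at infinity, so $U(0,t)w(t)$ converges as $t\to\pm\infty$, by (\ref{cook}).

The free kernel has modulus $(m/2\pi|t|)^{n/2}$, so $|e^{-itH_0}f|\le C_f|t|^{-n/2}$ pointwise. Integrating the square over $B_{2\varepsilon|t|}$ we get $\|e^{-itH_0}f-w(t)\|\le C_f\,\varepsilon^{n/2}$. As $\varepsilon$ is arbitrary, $U(0,t)Je^{-itH_0}f$ satisfies Cauchy's criterion too. The same pointwise bound gives $\|(1-J)e^{-itH_0}f\|\to0$, whence $\|W_\pm f\|=\|f\|$. \bull

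\section{High-Velocity Estimates}

\subsection{The Aharonov-Bohm Ansatz}

The passage from the rest frame of the electron to the frame of the tube is given by the unitary Galilei transformation
\[
(G_tf)(x):=e^{im(\bv\cdot x-v^2t/2)}f(x-\bv t).
\]
It commutes with $i\partial_t-H_0$, and $e^{-itH_0}\varphi_\bv=G_t\,e^{-itH_0}\varphi$, where $\varphi_\bv:=e^{im\bv\cdot x}\varphi$. Put
\[
F_-(t):=v\int_{-\infty}^tQ_0(vs)\,ds,\qquad F_+(t):=v\int_t^\infty Q_0(vs)\,ds .
\]
Then
\begin{equation}\label{phase}
i\partial_t\,e^{\pm iF_\pm(t)}=vQ_0(vt)\,e^{\pm iF_\pm(t)},\qquad F_\pm(t)=0\ \text{ for } \pm t\ge L_0/v .
\end{equation}
The Aharonov-Bohm Ansatz for the exact solution $U(t,0)W_\pm\varphi_\bv$ is
\[
\psi^\pm_{AB}(t):=e^{\pm iF_\pm(t)}e^{-itH_0}\varphi_\bv=e^{\pm iF_\pm(t)}\,G_t\,e^{-itH_0}\varphi .
\]

\subsection{A Ball that Travels with the Electron}

Let $0<R<L_1-L_0$. Fix $R_1\in(R,L_1-L_0)$ and $N$ with $K\subset B_N$, put $Z:=2(N+L_1)$, and choose $\delta>0$ so small that
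\begin{equation}\label{delta}
R_1(1+\delta Z)<L_1-L_0 .
\end{equation}
These choices do not depend on $\bv$. We define
\[
\ell(t):=1+\delta v|t|,\qquad \Omega_t:=\{x:|x-\bv t|\le R_1\ell(t)\}.
\]

\begin{lemma}\label{geom}
Suppose that $B_{L_1}\subset\Lambda_\bv$. Then, for all $t\in\ere$ and $x\in\Omega_t$,
\[
{\rm(a)}\ \ |x|\ge v|t|/2-R_1,\qquad {\rm(b)}\ \ x\notin K,\qquad {\rm(c)}\ \ Q(vt,x)=Q_0(vt).
\]
\end{lemma}

\noindent{\it Proof:} By (\ref{delta}), $\delta R_1<L_1/Z<1/2$, which gives (a). If $v|t|\ge Z$, then $|x|>N$ by (a). If $v|t|\le Z$, then $|x-\bv t|<L_1-L_0$ by (\ref{delta}), so $x\in B_{L_1}+\bv t\subset\Lambda$. This proves (b). The last inequality also shows that $x\in B_{L_1}$ when $v|t|<L_0$, and so (c) follows from (\ref{Q}). \bull

\subsection{Uniform Estimates for the Exact Solution}

The following is Theorem 3.2 of \cite{we}, in the numbering of the arXiv version, with the last sentence added.

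\begin{theorem}\label{main}
Let $0<R<L_1-L_0$. There is a constant $C$ such that
\begin{equation}\label{est}
\sup_{t\in\ere}\big\|U(t,0)W_\pm\varphi_\bv-e^{\pm iF_\pm(t)}e^{-itH_0}\varphi_\bv\big\|\le C\,\|\varphi\|_{\cH_2}\,\cE(v)
\end{equation}
for every $\bv\ne0$ with $B_{L_1}\subset\Lambda_\bv$ and every $\varphi\in\cH_2$ with support in $B_R$. If $V_0=0$, it is enough that $\varphi\in\cH_1$, and the right-hand side can be replaced by $C\|\varphi\|_{\cH_1}/v$.
\end{theorem}

\noindent{\it Proof:} The left-hand side is at most $2\|\varphi\|$, and $\cE(v)\ge1/e$ for $v\le e$. So we may assume that $v\ge e$ and, by mollification, that $\varphi\in C_0^\infty(B_R)$. Fix $\zeta\in C_0^\infty(B_{R_1})$ with $\zeta=1$ on $B_R$. With $\ell=\ell(t)$, we define
\[
u(t):=\zeta_\ell\,e^{-itH_0}\varphi,\qquad w(t):=e^{\pm iF_\pm(t)}\,G_t\,u(t).
\]
The constants below do not depend on $t$, $\bv$ or $\varphi$. Since $|t|/\ell\le1/(\delta v)$, Lemma \ref{leak} with $\eta=1-\zeta$ gives
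\begin{equation}\label{close}
\|\psi^\pm_{AB}(t)-w(t)\|\le\frac Cv\,\|\varphi\|_{\cH_1}.
\end{equation}
The support of $w(t)$ lies in $\Omega_t$. Hence $w(t)$ vanishes near $K$, by Lemma \ref{geom}(b). By Lemma \ref{geom}(c) and (\ref{phase}) the pulse cancels against the derivative of the phase, so that for $t\ne0$
\begin{equation}\label{defect}
(i\partial_t-H_0-V)w=e^{\pm iF_\pm}\,G_t\,(i\partial_t-H_0)u-V_0w .
\end{equation}

For the first term we use (\ref{id}) with $a=1$ and $b=\delta v\operatorname{sign}t$, and then Lemma \ref{leak} with $\eta=\partial_j\zeta$ and $f=x_j\varphi$. As $\delta v|t|/\ell\le1$, we obtain
\begin{equation}\label{first}
\|(i\partial_t-H_0)u\|\le\frac1{\ell^2}\Big[C\|\varphi\|_{\cH_1}+\delta v\sum_{j=1}^n\big\|(\partial_j\zeta)_\ell\,e^{-itH_0}x_j\varphi\big\|\Big]\le\frac C{\ell^2}\,\|\varphi\|_{\cH_1}.
\end{equation}
For the second term note that $|w(t)|=|h|$, where $h(x):=u(t,x-\bv t)$. By Lemma \ref{geom}(a), $h$ vanishes on $B_r$ with $r=\max(0,v|t|/2-R_1)$. So (\ref{V0}) and (\ref{H2}) give
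\begin{equation}\label{second}
\|V_0w\|=\|V_0h\|\le C(1+|t|)^\mu(1+v|t|)^{-\rho}\,\|\varphi\|_{\cH_2}.
\end{equation}
Now $\int_\ere\ell^{-2}dt=2/(\delta v)\le C\cE(v)$ and, since $\rho-\mu>1$,
\[
\int_0^\infty(1+t)^\mu(1+vt)^{-\rho}dt\le\frac Cv\int_0^v\frac{dz}{(1+z)^{\rho}}+\frac C{v^\rho}\int_1^\infty t^{\mu-\rho}dt\le C\cE(v).
\]
Therefore (\ref{cook}) yields $\|U(t,s)w(s)-w(t)\|\le C\|\varphi\|_{\cH_2}\cE(v)$ for all $s,t$. Using (\ref{close}) at the times $s$ and $t$, and $Jw=w$, we get
\[
\big\|U(t,0)\,U(0,s)J\psi^\pm_{AB}(s)-\psi^\pm_{AB}(t)\big\|\le C\,\|\varphi\|_{\cH_2}\,\cE(v).
\]
As $s\to\pm\infty$, $U(0,s)J\psi^\pm_{AB}(s)\to W_\pm\varphi_\bv$ by (\ref{phase}) and Lemma \ref{wave}. This proves (\ref{est}). If $V_0=0$, the term (\ref{second}) is absent, and (\ref{close}) and (\ref{first}) contribute only $C\|\varphi\|_{\cH_1}/v$. \bull

\begin{remark}\label{rem}{\rm
For $\rho=1$ the error is written $|\ln v|/v$ in \cite{we}. This equals (\ref{err}) unless $1/e<v<e$, and it is comparable to (\ref{err}) outside any neighborhood of $v=1$. At $v=1$ it vanishes, and would say that the Ansatz is exact. That cannot hold if $\varphi\ne0$ and $K$ has interior points: for $t\ne0$ the free wave is real analytic in $x$, so its norm in $L^2(\Lambda)$ is less than the norm $\|\varphi\|$ of the exact solution.}
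\end{remark}

\subsection{Estimates for the Wave and the Scattering Operators}

The two remaining theorems of \cite{we} follow from Theorem \ref{main} as they do there. Let
\[
\Phi:=\int_{-L_0}^{L_0}Q_0(z)\,dz=F_-(0)+F_+(0).
\]

\begin{theorem}
For $R$, $\bv$ and $\varphi$ as in (\ref{est}), each of the norms
\[
\big\|W_\pm\varphi_\bv-e^{\pm iF_\pm(0)}\varphi_\bv\big\|,\qquad
\big\|W_\pm^*\varphi_\bv-e^{\mp iF_\pm(0)}\varphi_\bv\big\|,\qquad
\big\|S\varphi_\bv-e^{-i\Phi}\varphi_\bv\big\|
\]
is at most $C\|\varphi\|_{\cH_2}\cE(v)$, with $C$ independent of $\bv$ and $\varphi$.
\end{theorem}

\noindent{\it Proof:} The first bound is (\ref{est}) at $t=0$. Applying the contraction $W_\pm^*$ and using $W_\pm^*W_\pm=I$ we obtain the second. The third follows from the first two, because
\[
S\varphi_\bv-e^{-i\Phi}\varphi_\bv=W_+^*\big(W_-\varphi_\bv-e^{-iF_-(0)}\varphi_\bv\big)+e^{-iF_-(0)}\big(W_+^*\varphi_\bv-e^{-iF_+(0)}\varphi_\bv\big).
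\]
\bull

\end{document}
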